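\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\chr}{char}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{A short proof of Sun's Bogomolov type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~M.~Sun's upper bounds for the Chern characters of a semistable sheaf with Frobenius semipositivity at most one. Semistability is used only in characteristic zero, where it embeds a tensor power of the restriction to a curve in a sum of line bundles. After reduction modulo a prime, this one embedding bounds the sections of all the Frobenius pull backs. The proof needs no stability theory in positive characteristic and no Fujita type vanishing theorem.
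\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix an algebraically closed field $k$, a smooth projective variety $X$ over $k$ of dimension $d\geq1$, and an ample divisor $H$ on $X$. In characteristic zero, Bogomolov's inequality \cite{Bog, Gie} bounds the second Chern character of a $\mu_H$-semistable sheaf in terms of its rank and first Chern class. Langer \cite{La1} extended it to strongly semistable sheaves in positive characteristic. For recent bounds on the third Chern character of tilt-semistable objects, see Li, Liu, Perry and Zhao \cite{LLPZ}.

Sun \cite{Sun1} found inequalities for all the Chern characters under a positivity hypothesis, written $\phi_{sp}(\cE)\leq1$, which is modelled on notions of Arapura \cite{Ara}. It asks that, after reduction modulo a prime, all the Frobenius pull backs of $\cE$ lose their cohomology in degrees $\geq2$ from one common twist onwards (Definition \ref{def:sp}). The purpose of this paper is to give a simpler proof of his main theorem.

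\begin{theorem}[{\cite[Theorem 1.1]{Sun1}}]\label{main}
Suppose that $\chr(k)=0$. Every $\mu_H$-semistable torsion free sheaf $\cE$ on $X$ of rank $r$ with $\phi_{sp}(\cE)\leq1$ satisfies
$$H^{d-t}\ch_t(\cE)\leq\max\left\{\frac{(H^{d-1}\ch_1(\cE))^t}{t!\,(rH^d)^{t-1}},\,0\right\}\qquad(1\leq t\leq d).$$
\end{theorem}

The argument applies equally to unstable sheaves, with the maximal slope $\mu_H^+$ in place of the slope. We therefore prove the following statement, which also contains \cite[Theorem 5.1]{Sun1}.

\begin{theorem}\label{general}
Suppose that $\chr(k)=0$. Every torsion free sheaf $\cE$ on $X$ of rank $r$ with $\phi_{sp}(\cE)\leq1$ satisfies
$$H^{d-t}\ch_t(\cE)\leq\frac{rH^d}{t!}\left(\frac{\max\{\mu_H^+(\cE),0\}}{H^d}\right)^t\qquad(1\leq t\leq d).$$
\end{theorem}

Like Sun, we compare the Euler characteristics of Frobenius pull backs with their numbers of sections, an idea that goes back to Gieseker \cite{Gie}. Besides a restriction theorem, the proof in \cite{Sun1} uses four tools:
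\begin{enumerate}
\item Langer's estimate for sections in positive characteristic \cite{La2};
\item Langer's bound for the instability of Frobenius pull backs \cite{La1};
\item the openness of semistability in an arithmetic family;
\item an asymptotic Riemann--Roch theorem, derived from Keeler's Fujita type vanishing theorems \cite{Ke} through the theory of Frobenius amplitude.
\end{enumerate}
The sequel \cite[Section 5]{Sun2} follows the same method.

We use none of these four. Still in characteristic zero, we restrict $\cE$ to a general complete intersection curve $C$ of high degree. For a rational number $\lambda>\mu_H^+(\cE)/H^d$, the semistability of tensor products on $C$ gives an injection
$$(\cE|_C)^{\otimes N}\hookrightarrow\cO_C(N\lambda H)^{\oplus e}.$$
An injection survives both a general reduction modulo $p$ and Frobenius pull back. It shows that on $C$ the $n$-th Frobenius pull back has no sections once it is twisted down by about $\lambda p^nH$. Summing over hyperplane sections then bounds the sections in every dimension, with the right leading term. Finally, a fixed twist does not change the leading term of the Euler characteristic. So we keep the twist that the hypothesis provides, and the ordinary Riemann--Roch theorem is enough.

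The individual steps have precedents. Restriction to a curve, combined with tensor or symmetric powers, is a classical route to Bogomolov's inequality; see Miyaoka \cite{Mi}. Brenner \cite{Br} controls the slopes of all Frobenius pull backs on a curve by spreading out ampleness, and our injection is an explicit form of that idea. Related uses of symmetric powers appear in \cite[Section 7]{Ara} and \cite{La3}. Lemma \ref{count} is the elementary induction behind the Le Potier--Simpson estimate \cite[Section 3.3]{HL}; on projective space compare \cite[Theorem B]{BR}. A curve section is also used to control Frobenius pull backs in \cite[Section 4]{Fano}. The proof of Lemma \ref{vanishing} is a standard chase through a resolution, as in \cite{Ara} and \cite[Section 4]{Sun1}. Our contribution is the observation that these steps suffice.

\subsection*{Organization of the paper}
Section \ref{S2} states the two classical theorems on semistability that we need and constructs the injection. Section \ref{S3} recalls the positivity hypothesis and proves two lemmas on linear sections. The theorems are proved in Section \ref{S4}.

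\subsection*{Notation}
Varieties are integral, sheaves are coherent, and torsion free sheaves are nonzero. We write $\cG(j)=\cG\otimes\cO_X(jH)$, and $\cG^*$ for the dual of $\cG$. For a subscheme $Y\subset X$, the group $H^i(Y,\cG|_Y)$ is abbreviated to $H^i(Y,\cG)$, and similarly for $h^i$ and $\chi$. In characteristic $p>0$, the pull back of $\cG$ by the $n$-th power of the absolute Frobenius morphism is $\cG^{(p^n)}$.

\section{Slope stability and curves}\label{S2}
In this section $\chr(k)=0$. The slope of a torsion free sheaf $\cE$ of rank $r$ is $\mu_H(\cE)=H^{d-1}\ch_1(\cE)/r$, and $\cE$ is $\mu_H$-semistable if no nonzero subsheaf has larger slope. In general $\cE$ has a Harder--Narasimhan filtration, whose factors are torsion free and $\mu_H$-semistable. The largest of their slopes is $\mu_H^+(\cE)$.

We use the restriction theorem of Mehta and Ramanathan \cite{MR} in Flenner's form, and the tensor product theorem on a curve.

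\begin{theorem}[{\cite{Fl}, \cite[Theorem 7.1.1]{HL}}]\label{Flenner}
Let $d\geq2$, let $H$ be very ample, and let $\cE$ be a $\mu_H$-semistable torsion free sheaf. For every sufficiently large $c$, the restriction of $\cE$ to the intersection of $d-1$ general members of $|cH|$ is a semistable vector bundle.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1.4]{HL}}]\label{tensor}
On a smooth projective curve over $k$, a tensor product of semistable vector bundles is semistable.
\end{theorem}

\begin{lemma}\label{embedding}
Let $C$ be a smooth projective curve over $k$, and $\cO_C(1)$ a line bundle of degree $\delta>0$. Let $\cV$ be an iterated extension of semistable vector bundles of slopes $\leq\mu$. For every rational $\lambda>\mu/\delta$ there are positive integers $N$ and $e$, with $N\lambda\in\mathbb{Z}$, and an injection $\cV^{\otimes N}\hookrightarrow\cO_C(N\lambda)^{\oplus e}$.
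\end{lemma}
\begin{proof}
Let $g$ be the genus of $C$. Choose $N>0$ with $N\lambda\in\mathbb{Z}$ and $N(\lambda\delta-\mu)>2g-1$. By Theorem \ref{tensor}, the bundle $\cW=(\cV^*)^{\otimes N}\otimes\cO_C(N\lambda)$ is an iterated extension of semistable bundles of slopes $>2g-1$. For every closed point $x\in C$ there is thus no nonzero map $\cW\otimes\cO_C(-x)\to\omega_C$, and Serre duality gives $H^1(C,\cW\otimes\cO_C(-x))=0$. Hence there is a surjection $\cO_C^{\oplus e}\to\cW$. Dualize it and tensor with $\cO_C(N\lambda)$.
\end{proof}

\section{Frobenius semipositivity and linear sections}\label{S3}

\subsection{Definitions}

\begin{definition}\label{def:sp}
A sheaf $\cE$ on a projective scheme $Z$ over a field of characteristic $p>0$ satisfies $\phi_{sp}(\cE)\leq1$ if, for some very ample line bundle $\cL$ and some integer $m$,
\begin{equation}\label{eq:sp}
H^j(Z,\cE^{(p^n)}\otimes\cL^{l})=0\qquad\text{for all } j\geq2,\ n\geq0,\ l\geq m.
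\end{equation}
When $\chr(k)=0$, a sheaf $\cE$ on $X$ satisfies $\phi_{sp}(\cE)\leq1$ if $(X,\cE)$ has a model over a finitely generated $\mathbb{Z}$-algebra $A\subset k$ whose fibers satisfy $\phi_{sp}(\cE_q)\leq1$ at all closed points $q\in\Spec A$.
\end{definition}

This is the formulation in \cite[Introduction and Remark 4.2]{Sun1}. Requiring it only for general $q$ gives the same notion, since we may invert an element of $A$. Condition \eqref{eq:sp} persists under field extensions, by flat base change and because the absolute Frobenius commutes with every morphism. In particular, $A$ may be replaced by any larger finitely generated subalgebra of $k$: closed points of the new base lie over closed points of the old one.

For the rest of this section $k$ has any characteristic and $H$ is very ample.

\begin{definition}
A \emph{flag} is a chain $X=X_d\supset X_{d-1}\supset\cdots\supset X_1$ of smooth varieties with $X_{i-1}\in|\cO_{X_i}(1)|$. It is \emph{adapted} to a sheaf $\cG$ on $X$ if every $\cG|_{X_i}$ is torsion free.
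\end{definition}

Equivalently, every $\cG|_{X_i}$ is a nonzero subsheaf of some $\cO_{X_i}(b_i)^{\oplus e_i}$. These restrictions all have the same rank, because a torsion free sheaf on a smooth variety is locally free in codimension one. The local equations which successively cut out $X_{d-1},\dots,X_t$ form a regular sequence on both $\cO_X$ and $\cG$. So the Koszul complex gives
\begin{equation}\label{eq:tor}
\mathcal{T}or_i^{\cO_X}(\cG,\cO_{X_t})=0\qquad(i>0).
\end{equation}
In characteristic $p$, Frobenius pull back commutes with restriction, and it is exact on a smooth variety. Hence a flag adapted to $\cE$ is adapted to $\cE^{(p^n)}\otimes\cM$ for every $n$ and every line bundle $\cM$.

\subsection{Cohomology along a flag}
Fix a flag and an integer $1\leq t\leq d$.

\begin{lemma}\label{count}
Let the flag be adapted to a sheaf $\cG$ of rank $r$. If $a\geq0$ is an integer with $H^0(X_1,\cG(-a-1))=0$, then
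$$h^0(X_t,\cG)\leq rH^d\binom{a+t}{t}.$$
\end{lemma}
\begin{proof}
Choose $X_0\in|\cO_{X_1}(1)|$ and put $u_i(j)=h^0(X_i,\cG(j-a))$. Then $u_0(j)=rH^d$, and the restriction sequences give
$$u_i(j)\leq u_i(j-1)+u_{i-1}(j)\qquad(i\geq1).$$
For $i\geq1$ we have $u_i(j)=0$ when $j\ll0$, since $\cG|_{X_i}\subset\cO_{X_i}(b_i)^{\oplus e_i}$. The hypothesis gives $u_1(j)=0$ for all $j<0$. By induction on $i$, it follows that $u_i(j)=0$ for all $i\geq1$ and $j<0$. Therefore $u_i(j)\leq\sum_{l=0}^ju_{i-1}(l)$ for $j\geq0$, and a second induction gives $u_i(j)\leq rH^d\binom{j+i}{i}$. Take $i=t$ and $j=a$.
\end{proof}

\begin{lemma}\label{vanishing}
Let $\chr(k)=p>0$, and let the flag be adapted to a sheaf $\cE$ with $\phi_{sp}(\cE)\leq1$. There is an ample line bundle $\cM$ on $X$ such that
$$H^j(X_t,\cE^{(p^n)}\otimes\cM)=0\qquad\text{for all } j\geq2,\ n\geq0.$$
\end{lemma}
\begin{proof}
Take $\cL$ and $m$ as in \eqref{eq:sp}. Choose a resolution $\cdots\to\cP_1\to\cP_0\to\cO_{X_t}\to0$ on $X$ by finite direct sums of powers of $\cL$. Let $\cM$ be a positive power of $\cL$ so large that, for $0\leq i\leq d$, each summand $\cL^l$ of $\cP_i\otimes\cM$ has $l\geq m$.

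By \eqref{eq:tor}, the complex $\cP_\bullet\otimes\cE^{(p^n)}\otimes\cM$ resolves $(\cE^{(p^n)}\otimes\cM)|_{X_t}$. By \eqref{eq:sp}, its terms of index $\leq d$ have no cohomology in degrees $\geq2$. If $\cK_0,\cK_1,\dots$ are the successive kernels in this resolution, then for $j\geq2$ we obtain
\[
H^j(X_t,\cE^{(p^n)}\otimes\cM)\hookrightarrow H^{j+1}(X,\cK_0)\hookrightarrow\cdots\hookrightarrow H^{j+d+1}(X,\cK_d)=0.\qedhere
\]
\end{proof}

\section{Bogomolov type inequalities}\label{S4}
We first prove an inequality in positive characteristic which makes no reference to stability.

\begin{proposition}\label{charp}
Let $\chr(k)=p>0$ and let $H$ be very ample. Let $\cE$ be a sheaf of rank $r$ with $\phi_{sp}(\cE)\leq1$, and let $X_d\supset\cdots\supset X_1=C$ be a flag adapted to it. Suppose that there is an injection
\begin{equation}\label{eq:inj}
(\cE|_C)^{\otimes N}\hookrightarrow\cO_C(N\lambda)^{\oplus e},
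\end{equation}
where $N$ and $N\lambda$ are positive integers. Then $H^{d-t}\ch_t(\cE)\leq rH^d\lambda^t/t!$ for $1\leq t\leq d$.
\end{proposition}
\begin{proof}
Fix $t$, take $\cM$ from Lemma \ref{vanishing}, and put
$$\cG_n=\cE^{(p^n)}\otimes\cM,\qquad a_n=\left\lfloor\lambda p^n+\frac{\deg(\cM|_C)}{H^d}\right\rfloor\geq0.$$
Pulling \eqref{eq:inj} back by the $n$-th power of Frobenius and twisting, we get an injection
$$\big(\cG_n(-a_n-1)|_C\big)^{\otimes N}\hookrightarrow\Big(\cM^{N}\otimes\cO_C\big(N(\lambda p^n-a_n-1)\big)\Big)^{\oplus e}.$$
The line bundle on the right has negative degree, by the choice of $a_n$. So every section $s$ of the vector bundle $\cG_n(-a_n-1)|_C$ has $s^{\otimes N}=0$, and hence $s=0$. Lemmas \ref{vanishing} and \ref{count} now give
\begin{equation}\label{eq:upper}
\chi(X_t,\cG_n)=h^0(X_t,\cG_n)-h^1(X_t,\cG_n)\leq rH^d\binom{a_n+t}{t}.
\end{equation}

The splitting principle, applied to a finite locally free resolution of $\cE$, gives $\ch_i(\cE^{(p^n)})=p^{ni}\ch_i(\cE)$. By \eqref{eq:tor} we have $\ch(\cG_n|_{X_t})=\ch(\cG_n)|_{X_t}$. Since $\cM$ does not depend on $n$, the Riemann--Roch theorem yields
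$$\chi(X_t,\cG_n)=\int_{X_t}\ch(\cE^{(p^n)})\ch(\cM)\td(X_t)=p^{nt}H^{d-t}\ch_t(\cE)+O(p^{n(t-1)}).$$
Divide \eqref{eq:upper} by $p^{nt}$ and let $n\to\infty$. As $a_n/p^n\to\lambda$, the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Replacing $H$ by $cH$ multiplies both sides by $c^{d-t}$. We may therefore assume that $H$ is very ample and, if $d\geq2$, that the conclusion of Theorem \ref{Flenner} holds with $c=1$ for each Harder--Narasimhan factor of $\cE$.

By Bertini's theorem, general members of $|H|$ cut out a flag $X_d\supset\cdots\supset X_1=C$. A torsion free sheaf stays torsion free on a general hyperplane section \cite[Corollary 1.1.14]{HL}, so there are injections
\begin{equation}\label{eq:tf}
\cE|_{X_i}\hookrightarrow\cO_{X_i}(b_i)^{\oplus e_i}\qquad(1\leq i\leq d).
\end{equation}
The Harder--Narasimhan factors are locally free outside a closed set of codimension at least two, which $C$ misses. Thus $\cE|_C$ is an iterated extension of semistable bundles of slopes $\leq\mu_H^+(\cE)$. Fix a rational number
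$$\lambda>\max\{\mu_H^+(\cE),0\}/H^d.$$
Lemma \ref{embedding} provides an injection of the form \eqref{eq:inj}.

Take a model of $(X,\cE)$ over $A$ as in Definition \ref{def:sp}. Enlarge $A$ so that $H$, the flag, the injections \eqref{eq:inj} and \eqref{eq:tf}, and a finite locally free resolution of $\cE$ are defined over $A$. After inverting an element of $A$, the model of $H$ is relatively very ample and the models of the $X_i$ are smooth and projective with geometrically connected fibers. By generic flatness we may also assume that the models of $\cE$ and of the cokernels of the injections are flat over $A$. The injections then remain injective, and the resolution remains exact, on every fiber. In particular the numbers $r$, $H^d$ and $H^{d-t}\ch_t(\cE)$ are the same on all fibers.

The geometric fiber over any closed point of $\Spec A$ now satisfies the hypotheses of Proposition \ref{charp}; its flag is adapted because of \eqref{eq:tf}. Hence
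$$H^{d-t}\ch_t(\cE)\leq\frac{rH^d}{t!}\lambda^t.$$
Letting $\lambda$ decrease to $\max\{\mu_H^+(\cE),0\}/H^d$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a semistable sheaf, $\mu_H^+(\cE)=H^{d-1}\ch_1(\cE)/r$. Apply Theorem \ref{general}, and note that $(\max\{x,0\})^t\leq\max\{x^t,0\}$ for every real $x$.
\end{proof}

\end{document}
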